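\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\NN{\mathbb N}\def\FF{\mathbb F}
\def\SL{\mathrm{SL}}\def\Orth{\mathrm O}\def\Nr{\mathrm{Nr}}\def\Tr{\mathrm{Tr}}
\def\pr{\mathrm{pr}}\def\ord{\operatorname{ord}}
\def\bfe{\mathbf e}\def\bfa{\mathbf a}\def\bfb{\mathbf b}\def\bfT{\mathbf T}
\def\fd{\mathfrak d}\def\ff{\mathfrak f}\def\fe{\mathfrak e}
\def\fS{\mathfrak S}\def\fD{\mathfrak D}
\def\cJ{\mathcal J}\def\cS{\mathcal S}\def\cV{\mathcal V}\def\cT{\mathcal T}
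\def\cR{\mathcal R}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\La{\langle}\def\Ra{\rangle}
\def\mtrx#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Jacobi forms of maximal index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Yamana constructed an explicit lifting from elliptic newforms onto the Hecke eigenforms in a space of Jacobi cusp forms whose index is a maximal even lattice. We give a shorter proof of his theorem, in odd and in even rank. Modularity comes from the positivity of one Petersson product, and the Hecke property from a three-term recurrence.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Skoruppa and Zagier \cite{SZ} identified the Hecke module of Jacobi forms of scalar index with a space of elliptic modular forms. Yamana \cite{Y} found a counterpart for matrix index, in the shape of a lifting with explicit Fourier coefficients. The object of this paper is a shorter proof of his result.

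We start with the statement. Let $S$ be the Gram matrix of a positive definite maximal even lattice $L=\ZZ^n$, with dual $L^*$. Let $k\geq1$ be an integer for which $\kappa=k+[\frac{n+1}2]$ is even. Put
\[\cT^+=\{(a,\alpha)\in\ZZ\times L^*\mid a>S[\alpha]/2\},\qquad
S_{a,\alpha}=\mtrx{S}{S\alpha}{{}^t\alpha S}{2a},\]
and $\Delta_{a,\alpha}=\det S_{a,\alpha}$. We write $\cJ=J^{\mathrm{cusp,M}}_{\kappa,S}$ for the space of Jacobi cusp forms of weight $\kappa$ and index $S$ whose $(a,\alpha)$-th coefficient depends only on $\Delta_{a,\alpha}$.

Assume for the moment that $n$ is odd. The lattice determines coprime square-free integers $b_S$, $d_S$ and signs $\eta_p$. Let $f$ be a primitive form of weight $2k$ and level $bd$, where $b|b_S$ and $d|d_S$, with Atkin-Lehner eigenvalue $\eta_p$ at every $p|b$. Let $\alpha_p$ be its Satake parameters and $g$ the corresponding form in the Kohnen plus space. With the notation of \S\ref{sec:3}, put
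\[c_\Phi(N)=2^{-\bfb_{bd}(N)}c_g(\fd_N)\ff_N^{k-1/2}\prod_pl_{p,S,N}(\alpha_p).\]

\begin{maintheorem}[Yamana; cf. Theorem \ref{thm:odd}]
The series
\[\Phi(\tau,w)=\sum_{(a,\alpha)\in\cT^+}c_\Phi(\Delta_{a,\alpha})q^a\bfe(S(\alpha,w))\]
is a Hecke eigenform in $\cJ$, with $L$-function $\prod_p(1-\alpha_pp^{-s})^{-1}(1-\alpha_p^{-1}p^{-s})^{-1}$. Up to a scalar, every Hecke eigenform in $\cJ$ comes from exactly one $f$.
\end{maintheorem}

We also prove the companion theorem of \cite{Y} for even $n$ (Theorem \ref{thm:even}).

As in \cite{Y}, a sum of theta components identifies $\cJ$ with a space of scalar forms. The hard points are that this map is onto and that $\Phi$ is an eigenform. In \cite{Y} both rest on the Fourier expansion of the Jacobi Eisenstein series, which is extracted from Sugano's local formulas \cite{Su} through a table of more than twenty cases. That expansion is then combined with a computation modelled on Krieg's and with the method of Ikeda \cite{Ik1}. We use two observations instead.

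The first concerns the usual averaging map from scalar to vector-valued forms. Apply it to a form $h$, take the sum of the components, and pair the result with $h$. Every double coset that occurs contains a translation. The product is therefore a combination of the squared norms of the pieces of $h$ in the various residue classes, and the coefficients are positive. This gives surjectivity, with no expansion at other cusps and no separate calculation at $2$ (\S\ref{sec:4}).

The second is that the Hecke operator at $p$ has one simple formula at the indices $(p^2a,p\alpha)$, whether or not $p$ divides $\det S$, and that these indices suffice to detect eigenforms. The same formula recovers the coefficients which the scalar form does not display (\S\ref{sec:5}). We thus also avoid the adelic Weil representation and all calculations with Atkin-Lehner operators of half-integral weight.

We keep two inputs of \cite{Y}: the newform theory of Kohnen \cite{Ko} and Ueda-Yamana \cite{UY}, which provides $g$, and Sugano's Dirichlet series for the $L$-function, which serves only to identify $L(\Phi,s)$. The operators $\cP^\epsilon(p)$ and $\cQ(p)$ below are Yamana's. The signed sum of twists in \S\ref{sec:7} is taken from \cite{Y}, where it is credited to Ikeda \cite{Ik2}. For even $n$ only, we quote multiplicity one for $\SL_2$ to separate the eigenvalues of different lifts.

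Isomorphisms of the kind proved in Lemma \ref{lem:key} go back to Eichler-Zagier \cite{EZ}, Krieg \cite{Kr} and Bruinier-Bundschuh \cite{BB}. For the averaging map see Scheithauer \cite{Sc}, and for its relation to the Petersson product see Ehlen \cite{Eh}. The closest results are those of Zhang \cite{Z1,Z2}; in \cite{Z1} the composite map is evaluated cusp by cusp from explicit formulas for the Weil representation. More recently Hayashida \cite{H} has treated the root lattices $D_{2m+1}$, and Ibukiyama \cite{Ib} index one with level.

\section*{\bf Notation}

We put $\bfe(x)=e^{2\pi\sqrt{-1}x}$, $q=\bfe(\tau)$, $S(x,y)={}^txSy$ and $S[x]=S(x,x)$. The truth value of a condition $*$ is $\delta(*)\in\{0,1\}$. Petersson products are normalized by the volume, so that they do not depend on the level.

Let $s_p(S)$ be the dimension of the radical of the quadratic form $S[x]/2$ on $L/pL$, and $\fS_i=\{p\mid s_p(S)=i\}$. The products of the primes in $\fS_1$ and in $\fS_2$ are $b_S$ and $d_S$. We put $\ell=\kappa-n/2$.

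If $n$ is odd, then $\eta_p=\eta_p(S)$ is $1$ or $-1$ according as the anisotropic kernel of $S$ over $\QQ_p$ has dimension $1$ or $3$. In this case we put $M=4b_S$, $\chi=1$ and
\[\fD=\{m\in\ZZ\mid(-1)^km\equiv0,1\bmod4\},\qquad\omega_p(m)=\Bigl(\frac{(-1)^km}p\Bigr).\]

If $n$ is even, let $K=\QQ(((-1)^{n/2}\det S)^{1/2})$. Let $M=\fd_S$ be its absolute discriminant, $\chi$ its Dirichlet character and $\chi_p$ its norm residue character on $\QQ_p^\times$. We put $\xi_p=\xi_p(S)=\chi(p)$ and $\fD=\ZZ$. For $p|M$, the anisotropic kernel of $S[x]/2$ is the norm form of $K_p$ times a unit $u$, and we put
\[\eta_p=\chi_p(u),\qquad\omega_p(m)=\delta(p\nmid m)\chi_p((-1)^km).\]

\section{\bf Preliminaries on lattices and Jacobi forms}\label{sec:1}

Give $A=L^*/L$ the form $Q(\mu)=-S[\mu]/2\bmod\ZZ$. Maximality means that $Q(\mu)=0$ only for $\mu=0$. A subscript $p$ denotes the $p$-primary part.

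\begin{lemma}\label{lem:disc}
There is an orthogonal decomposition $A=C\oplus\Pi$ with the following properties.
\begin{enumerate}
\item $\Pi$ is the sum of the planes $\Pi_p=(\FF_{p^2},\Nr/p)$ for $p|d_S$. The module $C$ has level $M$. Its order is $2b_S$ if $n$ is odd and $\fd_S$ if $n$ is even.
\item $Q$ takes each value at most twice on each $C_p$. The number of $\mu\in C$ with $Q(\mu)\equiv m/M$ is
\[\bfa(m)=\delta(m\in\fD)\prod_{p\in\fS_1}(1+\eta_p\omega_p(m)).\]
\item $\Orth(C)\times\Orth(\Pi)$ is transitive on each fibre of $Q$, and $|pA_p|\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $(L_p,S[x]/2)$ is the sum of hyperbolic planes and the unique maximal lattice of an anisotropic space \cite[\S9]{E}. Let $\Nr$ be the norm form of the unramified quadratic extension of $\ZZ_p$, and $\varepsilon$ its discriminant. A summand $\Nr$ is unimodular, and a summand $p\Nr$ contributes $\Pi_p$.

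For odd $n$, the anisotropic part is $tx^2$ if $\eta_p=1$ and $tx^2\oplus p^{1-e}\Nr$ if $\eta_p=-1$, where $e=\ord_pt\in\{0,1\}$. Hence $\det S=2b_Sd_S^2$. Comparing determinants and using $k\equiv\frac{n+1}2\bmod2$, we get $-t=(-1)^k\varepsilon^{(1-\eta_p)/2}b_S$ up to the square of a unit. The summand $tx^2$ thus contributes
\[C_p=\ZZ_p/2b_S\ZZ_p,\qquad Q(x)=(-1)^k\varepsilon^{(1-\eta_p)/2}x^2/M.\]
Since $(\frac\varepsilon p)=-1$, with $\varepsilon\equiv5\bmod8$ for $p=2$, this gives (2). The fibres on $C_p$ are the sets $\{\pm x\}$.

For even $n$ and $p\nmid M$, the anisotropic part is $0$ or $\Nr\oplus p\Nr$ if $\xi_p=1$, and $\Nr$ or $p\Nr$ if $\xi_p=-1$. For $p|M$ it is $u\Nr_{K_p}$. Then $C_p$ is the ring of integers of $K_p$ modulo the different, with $Q=(-1)^ku\Nr_{K_p}/M$. The norm is $x^2$ on $\FF_p$, or $x^2+y^2$ on $(\ZZ/2)^2$, or $x^2\pm2y^2$ on $\ZZ/4\times\ZZ/2$, according as the $p$-part of $M$ is odd, $4$ or $8$. It takes each non-unit value once and each unit norm twice. The two preimages are exchanged by $-1$ or by $x\leftrightarrow y$.

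The elements of norm one in $\FF_{p^2}$ act transitively on the fibres of $\Pi_p$. Finally, $C_p$ and $\Pi_p$ are both nonzero only if $n$ is odd and $p=2$. Their values are then $\{0,\pm\frac14\}$, for one choice of sign, and $\{0,\frac12\}$, so the sum of two values determines both. This proves (3).
\end{proof}

We replace subgroups of $\SL_2(\ZZ)$ by their inverse images in the metaplectic group when necessary. Let $T=\mtrx1101$ and $J=\mtrx0{-1}10$. The Weil representation of a finite quadratic module $X$ of signature $\sigma$ is given on the orthonormal basis $(\fe_\mu)$ of $\CC[X]$ by
\[\rho_X(T)\fe_\mu=\bfe(Q(\mu))\fe_\mu,\qquad
\rho_X(J)\fe_\mu=\frac{\bfe(-\sigma/8)}{\sqrt{|X|}}\sum_\nu\bfe(-Q(\mu,\nu))\fe_\nu,\]
where $Q(\mu,\nu)=Q(\mu+\nu)-Q(\mu)-Q(\nu)$. It is unitary and commutes with $\Orth(X)$. The theta transformation formula (\cite[Theorem 5.4]{Bo}, \cite[\S4.9]{Mi}) says the following. If $X$ has level $N$ and $\sigma\equiv2\ell'\bmod4$, then $\Gamma_0(N)$ acts on $\fe_0$ by the multiplier of forms of weight $\ell'$ and character $(\frac{2|X|}\cdot)$ or $(\frac{(-1)^{\ell'}|X|}\cdot)$, according as $\sigma$ is odd or even.

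We need two instances. The Gauss sum of $\Pi_p$ is $-p$, so its signature is $4$ and $\Gamma_0(p)$ fixes $\fe_0$. The Bruhat decomposition modulo $p$ then gives
\begin{equation}\label{eq:plane}
(\rho_\Pi(\gamma)\fe_0,\fe_0)=\prod_{p|d_S}\Bigl(\frac{p+1}p\,\delta(\gamma\in\Gamma_0(p))-\frac1p\Bigr).
\end{equation}
The signature of $C$ is $\equiv-n\equiv2\ell\bmod4$, and $v=\sum_{\mu\in C}\fe_\mu$ is proportional to $\rho_C(J)\fe_0$. In half-integral weight the Fricke involution multiplies a real character by $(\frac M\cdot)$ \cite[Proposition 1.4]{Sh}. Hence
\begin{equation}\label{eq:v}
\rho_C(\gamma)v=\upsilon(\gamma)v\qquad(\gamma\in\Gamma^0(M)),
\end{equation}
where $\upsilon$ is the multiplier of $g(\tau/M)$ for forms $g$ of weight $\ell$, level $M$ and character $\chi$.

Put $\vartheta_\mu=\sum_{x\in\mu+L}\bfe(\tau S[x]/2+S(x,w))$. The expansion $\phi=\sum_\mu\phi_\mu\vartheta_\mu$ identifies Jacobi cusp forms with cusp forms $F=\sum_\mu\phi_\mu\fe_\mu$ of weight $\ell$ satisfying $F|\gamma=\rho_A(\gamma)F$ \cite[Theorem 3.3]{Zi}. By Lemma \ref{lem:disc} (3), $\phi\in\cJ$ if and only if $F$ is invariant under $\Orth(C)\times\Orth(\Pi)$, or equivalently under $\Orth(A)$. We then write $c_\phi[r]$ for the coefficient at $(a,\alpha)$, where $r=a-S[\alpha]/2$ runs over
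\[\cR=\{r>0\mid r\bmod\ZZ\in Q(A)\}.\]
Since $\phi_0|J$ is proportional to $\sum_\mu\phi_\mu$, \emph{a form $\phi\in\cJ$ is determined by the $c_\phi[r]$ with $r\in\NN$.}

The Jacobi group is $J_S=\SL_2\ltimes H_S$, where the Heisenberg group acts by
\[\phi|[x,y,z]=\bfe(z+S(x,w)+\tau S[x]/2)\,\phi(\tau,w+x\tau+y).\]
A Hecke operator at $p$ is given by the $J_S(\ZZ)$-double coset of some $\gamma\in J_S(\ZZ[1/p])$. Up to a constant, it sends $\phi$ to the mean of the $J_S(\ZZ)$-translates of $\phi|\gamma$. Operators at different primes commute. A Hecke eigenform is a nonzero common eigenfunction of all of them.

As in \cite{Y}, $L(\phi,s)$ is the Euler product formed from the denominators of the local factors in \cite[(2.13)]{Su}. We use it only through the next identity. For $s_p(S)=0,1,2$ respectively, put
\[B_{S,p}(t)=\begin{cases}1,\quad1+\eta_p(S)p^{1/2}t,\quad1-pt^2&(n\text{ odd}),\\
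1,\quad1,\quad(1-\xi_p(S)pt)(1-\xi_p(S)t)&(n\text{ even}).\end{cases}\]

\begin{proposition}[{Sugano \cite[Proposition 4.2]{Su}, in the notation of \cite[\S1]{Y}}]\label{prop:Su}
Let $\phi\in\cJ$ be a Hecke eigenform, let $S'=S_{a,\alpha}$ be maximal, and put $r=a-S[\alpha]/2$. Then
\[\sum_{m\geq1}c_\phi[m^2r]m^{1-\ell-s}=c_\phi[r]L(\phi,s)\prod_pR_p(p^{-s}),\]
where
\[R_p(t)=\frac{B_{S,p}(t)}{B_{S',p}(p^{-1/2}t)}\times
\begin{cases}1-\xi_p(S')p^{-1/2}t&(n\text{ odd}),\\1-t^2&(n\text{ even}).\end{cases}\]
\end{proposition}

Call $r\in\cR$ \emph{reduced} if $r/m^2\notin\cR$ for all integers $m>1$. Every element of $\cR$ is a reduced one times the square of an integer. If $r$ is reduced, then $S'$ is maximal. Indeed, an even overlattice of index $m$ meets $\QQ L$ in $L$, so it has a Gram matrix $S_{a',\alpha'}$ with $a'-S[\alpha']/2=r/m^2$.

\section{\bf Newforms of half-integral weight}\label{sec:2}

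Here $\fD$ and $\omega_p$ are those defined for odd $n$. For square-free $N$, the plus space $S^+(4N)$ consists of the cusp forms of weight $k+\frac12$ on $\Gamma_0(4N)$ with coefficients supported in $\fD$. Put
\begin{align*}
g|U(p)&=\sum_{m\in\fD}c_g(p^2m)q^m,\\
g|T(p)&=\sum_{m\in\fD}\bigl(c_g(p^2m)+\omega_p(m)p^{k-1}c_g(m)+p^{2k-1}c_g(m/p^2)\bigr)q^m.
\end{align*}
Operators attached to different primes commute. In integral weight, $U(p)$ and $T(p)$ have their usual meaning.

\begin{proposition}[Kohnen \cite{Ko}, Ueda-Yamana \cite{UY}]\label{prop:new}
To each primitive form $f$ of weight $2k$ and square-free level $N_f$ there corresponds a nonzero $g\in S^+(4N_f)$, unique up to a scalar, such that the following hold.
\begin{enumerate}
\item $g|T(p)=c_f(p)g$ for $p\nmid N_f$, and $g|U(p)=c_f(p)g$ for $p|N_f$.
\item If $p|N_f$ and $f|W(p)=w_pf$, so that $c_f(p)=-w_pp^{k-1}$, then $c_g(m)=0$ whenever $\omega_p(m)=-w_p$.
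\item For square-free $N$, the forms $g|\prod_{p|e}U(p)$, for all $f$ and $e$ with $eN_f|N$, are a basis of $S^+(4N)$.
\end{enumerate}
\end{proposition}

In integral and half-integral weight alike, put
\[\cQ(p)=(p+1)U(p)-pT(p).\]

\begin{lemma}\label{lem:orth}
If $p\nmid N$ and $g,g'\in S^+(4N)$, then $\La g|\cQ(p),g'\Ra=0$. The same holds for $g,g'\in S_k(\Gamma_0(N),\chi)$.
\end{lemma}

\begin{proof}
In integral weight, or if $p$ is odd, $T(p)$ is a sum over the cosets in one double coset. They contribute equally to $\La g|T(p),g'\Ra$, and $U(p)$ is the sum over a fraction $p/(p+1)$ of them.

In the remaining case put $h=\sum_{m\geq1}c_g(4m)q^m$. By \cite[\S3]{Ko}, $g|T(2)$ is $\frac32$ times the orthogonal projection of $h$ to $S^+(4N)$. The forms $h-g|U(2)$ and $g'$ are supported on disjoint classes modulo $4$. They are orthogonal, because translation by $\frac14$ is unitary. Hence $\La g|U(2),g'\Ra=\frac23\La g|T(2),g'\Ra$.
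\end{proof}

\section{\bf Statement of the theorems}\label{sec:3}

For $\xi=\pm1$ put $l_{j,\xi}(X)=\sum_{i=0}^j(\xi X)^iX^{i-j}$, which is $0$ for $j<0$.

Let $n$ be odd. Write a positive $N\in\fD$ as $\fd_N\ff_N^2$, where $(-1)^k\fd_N$ is a fundamental discriminant or $1$. This applies to $N=\Delta_{a,\alpha}$, as $(-1)^k\Delta_{a,\alpha}$ is the discriminant of an even lattice of even rank. With $j=\ord_p\ff_N$ and $\psi=\omega_p(\fd_N)$, put $\lambda_j=l_{j,1}-\psi p^{-1/2}l_{j-1,1}$ and
\[l_{p,S,N}=\begin{cases}\lambda_j&(p\in\fS_0),\\
\lambda_j+\eta_pp^{1/2}\lambda_{j-1}&(p\in\fS_1),\\
\lambda_j-\delta(j=1)\psi p^{1/2}-p\lambda_{j-2}&(p\in\fS_2).\end{cases}\]
Let $\bfb_{bd}(N)$ be the number of $p|bd$ with $\omega_p(\fd_N)\neq0$.

\begin{theorem}[Yamana]\label{thm:odd}
Let $n$ be odd, $b|b_S$ and $d|d_S$. Let $f\in S_{2k}(\Gamma_0(bd))$ be a primitive form with $f|W(p)=\eta_pf$ for all $p|b$, and let $g$ correspond to $f$. Define $\alpha_p$ by
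\[p^{1/2-k}c_f(p)=\alpha_p+\delta(p\nmid bd)\alpha_p^{-1},\]
and put
\[c_\Phi(N)=2^{-\bfb_{bd}(N)}c_g(\fd_N)\ff_N^{k-1/2}\prod_pl_{p,S,N}(\alpha_p).\]
Then $\Phi=\sum_{\cT^+}c_\Phi(\Delta_{a,\alpha})q^a\bfe(S(\alpha,w))$ is a Hecke eigenform in $\cJ$, and
\[L(\Phi,s)=\prod_p(1-\alpha_pp^{-s})^{-1}(1-\alpha_p^{-1}p^{-s})^{-1}.\]
The map $f\mapsto\CC\Phi$ is a bijection from the set of all such $f$, with $b$ and $d$ varying, onto the set of lines of Hecke eigenforms in $\cJ$.
\end{theorem}

Now let $n$ be even. Put $D_{a,\alpha}=Md_S(a-S[\alpha]/2)$. For $N\in\NN$ and $j=\ord_pN$, put
\[l_{p,S,N}=\begin{cases}l_{j,\xi_p}&(p\in\fS_0),\\
2^{-\delta(j=0)}\bigl(X^j+\eta_p\chi_p((-1)^kd_SN)X^{-j}\bigr)&(p\in\fS_1),\\
l_{j,\xi_p}-\xi_pp\,l_{j-2,\xi_p}&(p\in\fS_2).\end{cases}\]
Let $d|d_S$ and let $f\in S_k(\Gamma_0(Md),\chi)$ be primitive. For $\Sigma\subset\fS_1$ put $\chi_\Sigma=\prod_{p\in\Sigma}\chi_p$ and $\eta_\Sigma=\prod_{p\in\Sigma}\eta_p$. The Atkin-Lehner orbit of $f$ consists of the primitive forms $f_\Sigma$, whose $p$-th coefficient is $\chi_\Sigma(p)c_f(p)$ for $p\notin\Sigma$ and $\chi_\Sigma(p)\overline{c_f(p)}$ for $p\in\Sigma$ \cite[Theorem 4.6.16]{Mi}. We call $f$ \emph{exceptional} if $f_\Sigma=f$ for some $\Sigma$ with $\eta_\Sigma\chi_\Sigma((-1)^kd_S/d)=-1$. These are the forms excluded in \cite{Y}, since a form equals its twist by a nontrivial quadratic character exactly when it comes from a Hecke character of the corresponding field \cite{LL}.

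\begin{theorem}[Yamana]\label{thm:even}
Let $n$ be even and let $f$ be as above, not exceptional. Define $\alpha_p$ by
\[p^{(1-k)/2}c_f(p)=\xi_p\alpha_p+\alpha_p^{-1},\quad\xi_p\alpha_p,\quad\alpha_p\]
for $p\nmid Md$, $p|d$, $p|M$ respectively. Put $c_\Phi(N)=N^{(k-1)/2}\prod_pl_{p,S,N}(\alpha_p)$. Then $\Phi=\sum_{\cT^+}c_\Phi(D_{a,\alpha})q^a\bfe(S(\alpha,w))$ is a Hecke eigenform in $\cJ$, and
\[L(\Phi,s)=\prod_p(1-\alpha_p^2p^{-s})^{-1}(1-\xi_pp^{-s})^{-1}(1-\alpha_p^{-2}p^{-s})^{-1}.\]
The map $f\mapsto\CC\Phi$ induces a bijection from the Atkin-Lehner orbits of such $f$, with $d$ varying, onto the set of lines of Hecke eigenforms in $\cJ$.
\end{theorem}

\begin{remark}
For even $n$ and $p\in\fS_1$, the polynomial printed in \cite[\S3]{Y} has $X$ and $X^{-1}$ interchanged. Ours is the one used in the proof in \cite[\S7]{Y}.
\end{remark}

\section{\bf The space $\cS^*$}\label{sec:4}

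In this section and the next, $n$ has either parity.

\begin{definition}
Let $\epsilon\in\{\pm1\}^{\fS_1}$. A form $g$ has \emph{sign} $\epsilon$ if $c_g(m)=0$ unless $m\in\fD$ and $\omega_p(m)\neq-\epsilon_p$ for all $p\in\fS_1$. For $d|d_S$, let $\cS(d)$ be the space of cusp forms of weight $\ell$, level $Md$, character $\chi$ and sign $\eta=(\eta_p)$. Let $\cS^*$ be the orthogonal complement in $\cS(d_S)$ of all the $\cS(d)$ with $d\neq d_S$.
\end{definition}

Thus sign $\eta$ means that $c_g(m)=0$ whenever $\bfa(m)=0$. Let $V$ be the space of $\Orth(C)$-invariants in $\CC[C]$. It is spanned by the components of $v$ in the eigenspaces of $T$. Let $\cV(d)$ be the space of $V$-valued cusp forms $G$ of weight $\ell$ with $G|\gamma=\rho_C(\gamma)G$ for $\gamma\in\Gamma_0(d)$.

\begin{lemma}\label{lem:key}
The map $G\mapsto(G(M\tau),v)$ is an isomorphism $\cV(d)\to\cS(d)$, and it multiplies Petersson products by a positive constant. A nonzero $g\in\cS(d)$ has $c_g(m)\neq0$ for some $m$ prime to $M$.
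\end{lemma}

\begin{proof}
The image lies in $\cS(d)$ by \eqref{eq:v}. To prove surjectivity, take $0\neq g\in\cS(d)$. Put $h(\tau)=g(\tau/M)$, $\Gamma'=\Gamma^0(M)\cap\Gamma_0(d)$ and
\[G=\sum_{\gamma\in\Gamma'\backslash\Gamma_0(d)}(h|\gamma)\,\rho_C(\gamma)^{-1}v\in\cV(d).\]
It is enough to show that $\La(G,v),h\Ra>0$, for then the endomorphism $g\mapsto(G(M\tau),v)$ of $\cS(d)$ is injective, hence onto. We have
\[\La(G,v),h\Ra=\sum_{\gamma\in\Gamma'\backslash\Gamma_0(d)}\Psi(\gamma),\qquad
\Psi(\gamma)=\La h|\gamma,h\Ra\,(v,\rho_C(\gamma)v).\]
The function $\Psi$ is invariant under $\Gamma'$ on both sides, since $h$ and $v$ have the same multiplier.

The top row identifies $\Gamma'\backslash\Gamma_0(d)$ with the set of $(x:y)\in\mathbb P^1(\ZZ/M)$ with $x$ prime to $\gcd(d,M)$. The matrix $T^j$ gives $(1:j)$. Right multiplication by $\mtrx10c1\in\Gamma'$, where $d|c$, sends $(x:y)$ to $(x+cy:y)$. Consider this action modulo a prime power $p^e\,\|\,M$. All points have the form $(1:j)$ if $p|d$, and those with $p|y$ do in any case. If $p\nmid d$, the $p^e$ points with $p\nmid y$ form one orbit, and $p^e-p^{e-1}$ of them have the form $(1:j)$. By the Chinese remainder theorem,
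\[\sum_\gamma\Psi(\gamma)=\sum_{j\bmod M}\Psi(T^j)\prod_{p|M}u_p(j),\qquad
u_p(j)=\begin{cases}p/(p-1)&(p\nmid dj),\\1&(p\,|\,dj).\end{cases}\]

Write $h=\sum_{t\in Q(C)}h_t$, where $h_t$ has exponents in $t+\ZZ$. The $h_t$ are eigenfunctions of $T$ with distinct eigenvalues, so they are orthogonal. Therefore
\[\sum_\gamma\Psi(\gamma)=\sum_{t\in Q(C)}\|h_t\|^2\prod_{p|M}\ \sum_{\mu\in C_p}\hat u_p(t_p-Q(\mu)),\]
where
\[\hat u_p(x)=\sum_{j\bmod p^e}u_p(j)\bfe(jx)=
\begin{cases}p^e\,\delta(x=0)&(p\,|\,d),\\[2pt]
\dfrac{p^{e-1}}{p-1}\bigl(p^2\delta(x=0)-\delta(px=0)\bigr)&(p\nmid d).\end{cases}\]
As $\mu$ runs over $C_p$, the element $x=t_p-Q(\mu)$ of $\QQ/\ZZ$ vanishes at least once. It has order $p$ at most $2(p-1)$ times, by Lemma \ref{lem:disc} (2). Since $p^2-1>2(p-1)$, every inner sum is positive. This proves surjectivity.

For $G,G'\in\cV(d)$ define an endomorphism $E$ of $V$ by
\[(Ey,x)=\La(G,x),(G',y)\Ra.\]
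It commutes with $\Gamma_0(d)$. On $C$ the form $dQ$ vanishes only at $0$, by the last paragraph of the proof of Lemma \ref{lem:disc}. So the fixed space of $JT^dJ^{-1}\in\Gamma_0(d)$ is $\CC v$, and $v$ is an eigenvector of $E$. As the $T$-translates of $v$ span $V$, the map $E$ is a scalar. Its trace is $\La G,G'\Ra$, whence
\[\La(G,x),(G',x)\Ra=\frac{(x,x)}{\dim V}\La G,G'\Ra\qquad(x\in V).\]
For $x=v$ this gives the assertion on Petersson products, and injectivity. For the last assertion, choose $m$ prime to $M$ with $\bfa(m)\neq0$, and take $G'=G$ and $x=\sum_{Q(\mu)\equiv m/M}\fe_\mu$.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $g\in\cS(d_S)$ be a sum $\sum_\epsilon g_\epsilon$, where $g_\epsilon$ is a cusp form of the same weight, level and character, and of sign $\epsilon$. Then $g=g_\eta$.
\end{corollary}

\begin{proof}
Let $m\in\fD$ be prime to $M$. In $g-g_\eta=\sum_{\epsilon\neq\eta}g_\epsilon$, the $m$-th coefficient vanishes on the left if $(\omega_p(m))_p\neq\eta$, and on the right otherwise. Now apply Lemma \ref{lem:key}.
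\end{proof}

\begin{proposition}\label{prop:iso}
The map
\[i(\phi)=\sum_{\mu\in C}\phi_\mu(M\tau)=\sum_m\bfa(m)c_\phi[m/M]q^m\]
is an isomorphism of $\cJ$ onto $\cS^*$.
\end{proposition}

\begin{proof}
The map is injective, as $i(\phi)$ determines $c_\phi[r]$ for $r\in\NN$. Put $G\|\gamma=\rho_C(\gamma)^{-1}(G|\gamma)$. On $\cV(d_S)$ the trace
\[\Tr_dG=\sum_{\gamma\in\Gamma_0(d_S)\backslash\Gamma_0(d)}G\|\gamma\]
is a positive multiple of the orthogonal projection to $\cV(d)$. Write the vector-valued form attached to $\phi$ as $F=\sum_{\nu\in\Pi}G_\nu\otimes\fe_\nu$. Then $G_0\in\cV(d_S)$ and $i(\phi)=(G_0(M\tau),v)$. By Lemma \ref{lem:key}, we must show that the forms $G_0$ are exactly those killed by $\Tr_d$ for all $d\neq d_S$.

The form $\Tr_dG_0$ is the contraction of $F$ with $\sum_\gamma\rho_\Pi(\gamma)^{-1}\fe_0$. This vector is fixed by $\Gamma_0(d)$, in particular by $T$, so it is a multiple of $\fe_0$. For $d\neq d_S$ it is zero, since $\Gamma_0(d)$ does not fix $\fe_0$ by \eqref{eq:plane}.

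Conversely, let $G\in\cV(d_S)$ be killed by these traces. The form
\[F=\sum_{\gamma\in\Gamma_0(d_S)\backslash\SL_2(\ZZ)}(G\|\gamma)\otimes\rho_\Pi(\gamma)^{-1}\fe_0\]
has type $\rho_A$ and is invariant under $\Orth(C)\times\Orth(\Pi)$, so it comes from $\cJ$. Expanding the product \eqref{eq:plane} expresses its component $G_0$ as a combination of the $\Tr_dG$. Only $d=d_S$ survives, and $G_0=G\prod_{p|d_S}(1+1/p)$.
\end{proof}

\section{\bf Hecke operators and Fourier coefficients}\label{sec:5}

Let $\pr$ denote the mean over $H_S(\ZZ)$; it commutes with $\SL_2(\ZZ)$. By the theory of elementary divisors, every double coset at $p$ contains an element $\gamma=\mtrx m00{1/m}[x,y,z]$ with $m$ a non-negative power of $p$. The function $\vartheta_\nu(m^2\tau,mw)$ is the theta series of the coset $m\nu+mL$. Hence $\pr(\phi|\gamma)=0$ unless $x,my\in L^*$. In that case the classes of $x$ and $my$ lie in $A_p$, and
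\begin{equation}\label{eq:pr}
\pr(\phi|\gamma)=m^{\kappa-n}\bfe(z)\sum_{\nu\in A}\bfe(S(\nu,my))\phi_\nu(m^2\tau)\vartheta_{m\nu+x}.
\end{equation}

\begin{lemma}\label{lem:stable}
Every Hecke operator preserves $\cJ$.
\end{lemma}

\begin{proof}
We have to average \eqref{eq:pr} over $\SL_2(\ZZ)$. If $m=1$, the effect on $F$ is that of a constant matrix commuting with $\rho_A$. Such a matrix preserves the $T$-fixed line $\CC\fe_0$. It is therefore a scalar on the span of the vectors $\rho_A(T^jJ)\fe_0$, which is the space of $\Orth(A)$-invariants.

Let $p|m$. The vector of components of \eqref{eq:pr} is invariant under $\Orth(A_{p'})$ for $p'\neq p$. Averaging over $T$ leaves the terms with $Q(m\nu+x)=Q(m\nu)$. For these, the $p$-part of $m\nu+x$ is in the $\Orth(A_p)$-orbit of an element of $pA_p$. But $\Orth(A_p)$ fixes $pA_p$ pointwise, as $|pA_p|\leq2$. So this average is $\Orth(A)$-invariant, and it remains so when averaged over $\SL_2(\ZZ)$.
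\end{proof}

Given a prime $p$ and a function $c$ on $\cR$, put $x_j(r)=p^{j(1-\ell)}c[p^{2j}r]$. For $c=c_\phi$ we write $x_j(\phi,r)$. The next proof uses the cosets of \cite[\S4]{EZ}.

\begin{lemma}\label{lem:T}
There is a linear combination $\bfT(p)$ of the identity and the Hecke operator of $\mtrx p00{1/p}$ such that, for $\phi\in\cJ$ and $0<r\equiv Q(\mu)$,
\[x_1(\phi|\bfT(p),r)=x_2(\phi,r)+n_p(\mu)\,x_0(\phi,r),\]
where $n_p(\mu)=\sharp\{\nu\in A\mid p\nu=p\mu,\ Q(\nu)=Q(\mu)\}$.
\end{lemma}

\begin{proof}
Up to a constant the operator is $p^{n/2-1}\pr\sum_\gamma\phi|\gamma$, where $\gamma$ runs over
\[\mtrx{1/p}{j/p}0p\ \ (j\bmod p^2),\qquad\mtrx1{j/p}01\ \ (0<j<p),\qquad\mtrx p00{1/p}.\]
Let $r=a-S[\alpha]/2$ with $\alpha\in\mu+L$, and take the coefficient at $(p^2a,p\alpha)$. The first family contributes $p^{1-\ell}c_\phi[p^4r]$. The last matrix contributes $p^{\ell-1}n_p(\mu)c_\phi[r]$, by \eqref{eq:pr}.

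The sum over the second family multiplies the coefficient at $(a',\alpha')$ by $p\delta(p|a')-1$. Then $\pr$ takes the mean over the indices
\[(a',\alpha')=(p^2a+pS(\alpha,x)+S[x]/2,\ p\alpha+x),\qquad x\in L/pL.\]
Here $a'\equiv S[x]/2\bmod p$. The contribution is thus $c_\phi[p^2r]$ times a constant depending only on $S$ and $p$. We subtract this constant from the operator.
\end{proof}

We have $n_p(0)=1$. If $\mu$ has a nonzero component in $\Pi_p$, then $pA_p=0$ and $n_p(\mu)=p+1$, the size of a nonzero fibre of the norm of $\FF_{p^2}$.

\begin{proposition}\label{prop:crit}
Let $c$ be a function on $\cR$ and let $\beta_p$ be complex numbers such that:
\begin{enumerate}
\item[(a)] $\sum_m\bfa(m)c[m/M]q^m\in\cS^*$;
\item[(b)] for each $p$ and $r\in\NN$, we have $x_{j+1}(r)+x_{j-1}(r)=\beta_px_j(r)$ for all large $j$;
\item[(c)] if $p|d_S$ and $r\equiv Q(\mu)$, where $\mu$ has a nonzero component in $\Pi_p$, then $x_2(r)+(p+1)x_0(r)=\beta_px_1(r)$.
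\end{enumerate}
Then $c=c_\phi$ for some $\phi\in\cJ$, and $\phi|\bfT(p)=\beta_p\phi$ for all $p$.
\end{proposition}

\begin{proof}
By (a) and Proposition \ref{prop:iso}, there is $\phi\in\cJ$ with $c_\phi[r]=c[r]$ whenever $r\bmod\ZZ\in Q(C)$. Fix $p$. Lemma \ref{lem:T} gives, for every $\phi'\in\cJ$,
\begin{equation}\label{eq:rec}
x_j(\phi'|\bfT(p),r)=x_{j+1}(\phi',r)+x_{j-1}(\phi',r)\qquad(r\in\NN,\ j\geq1).
\end{equation}
Let $Z$ be the space of $\phi'\in\cJ$ such that, for each $r\in\NN$, $x_j(\phi',r)=0$ for all large $j$. It is stable under $\bfT(p)$. For an eigenvector in $Z$ we can run \eqref{eq:rec} backwards, and we find $c_{\phi'}[r]=0$ for all $r\in\NN$, which is impossible. So $Z=0$. By (b), $\phi|\bfT(p)-\beta_p\phi$ lies in $Z$, and hence vanishes.

Lemma \ref{lem:T} now shows that $c_\phi$ also satisfies (c). That relation expresses the value at $r\equiv Q(\mu)$ through the values at $p^2r\equiv Q(p\mu)$ and $p^4r\equiv Q(p^2\mu)$. Thus $c_\phi=c$, by induction on the number of planes $\Pi_p$ in which $\mu$ has a nonzero component.
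\end{proof}

\begin{lemma}\label{lem:basis}
Suppose that $\cJ$ has a basis of common eigenvectors of the $\bfT(p)$, any two of which have different eigenvalues at infinitely many $p$. Then the Hecke eigenforms in $\cJ$ are exactly the nonzero multiples of the basis vectors.
\end{lemma}

\begin{proof}
For any $p$, the lines of the basis are the common eigenspaces of the $\bfT(p')$ with $p'\neq p$. A Hecke operator at $p$ commutes with these and preserves $\cJ$, so it preserves each line.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:odd}}\label{sec:6}

Let $n$ be odd. For $\epsilon=\pm1$ put $\cP^\epsilon(p)=1+\epsilon p^{1-k}(T(p)-U(p))$. For $m\in\fD$, the $m$-th coefficients of $g|\cP^\epsilon(p)$ and $g|\cQ(p)$ are
\begin{gather}
(1+\epsilon\omega_p(m))\bigl(c_g(m)+\epsilon p^kc_g(m/p^2)\bigr),\label{eq:P}\\
c_g(p^2m)-\omega_p(m)p^kc_g(m)-p^{2k}c_g(m/p^2).\label{eq:Q}
\end{gather}
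For $f$ as in the theorem, put
\[g^*=g\Big|\prod_{p|b_S/b}\cP^{\eta_p}(p)\prod_{p|d_S/d}\cQ(p).\]

\begin{lemma}\label{lem:gbasis}
The forms $g^*$ are a basis of $\cS^*$.
\end{lemma}

\begin{proof}
Let $f$ run over all primitive forms of level $bd$, for all $b|b_S$ and $d|d_S$. For $p\nmid bd$ the operator $T(p)$ acts on $g$ by a scalar. So in Proposition \ref{prop:new} (3) we may replace the pair $1,U(p)$ by $\cP^+(p),\cP^-(p)$ or by $1,\cQ(p)$. We obtain the basis
\[g\Big|\prod_{p|b_S/b}\cP^{\epsilon_p}(p)\prod_{p|e}\cQ(p)\qquad(\epsilon_p=\pm1,\ \ e\,|\,d_S/d)\]
of $S^+(4b_Sd_S)$. By \eqref{eq:P} and Proposition \ref{prop:new} (2), this form has sign $\epsilon$, where $\epsilon_p=w_p$ for $p|b$. By Corollary \ref{cor:sign}, those with $\epsilon=\eta$ are a basis of $\cS(d_S)$.

Among these, a form with $de\neq d_S$ lies in $\cS(de)$, and the others are the $g^*$. It remains to see that $g^*\perp S^+(4b_Sd_S/p)$ for $p|d_S$. For $p\nmid d$ this is Lemma \ref{lem:orth}. For $p|d$, that space is spanned by forms attached to primitive forms other than $f$, and the self-adjoint operators $T(p')$, $p'\nmid2b_Sd_S$, separate them from $g^*$.
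\end{proof}

Let $(-1)^k\fd$ be fundamental or $1$, and $\psi=\omega_p(\fd)$. The definition of $l_{p,S,N}$ amounts to
\begin{equation}\label{eq:gen}
\sum_{j\geq0}l_{p,S,\fd p^{2j}}(\alpha_p)t^j=
\frac{B_{S,p}(t)(1-\psi p^{-1/2}t)}{(1-\alpha_pt)(1-\alpha_p^{-1}t)}-\delta(p|d_S)\psi p^{1/2}t.
\end{equation}

\begin{lemma}\label{lem:coef}
$\sum_m\bfa(m)c_\Phi(d_S^2m)q^m$ is a nonzero multiple of $g^*$.
\end{lemma}

\begin{proof}
Let $m=\fd\ff^2\in\fD$, and write $j=\ord_p\ff$ at each $p$. Proposition \ref{prop:new} (1) gives
\[c_g(m)=c_g(\fd)\ff^{k-1/2}\prod_{p\nmid bd}\lambda_j(\alpha_p)\prod_{p|bd}\alpha_p^j.\]
By \eqref{eq:P} and \eqref{eq:Q}, passing to $g^*$ replaces $\lambda_j$ by $(1+\eta_p\omega_p(m))l_{p,S,m}$ for $p|b_S/b$, and by $p^{k-1/2}l_{p,S,p^2m}$ for $p|d_S/d$. These are the required factors.

Let $p|bd$, so that $\alpha_p=-w_pp^{-1/2}$. If $\psi=-w_p$, then $c_g(\fd)=0$ and both coefficients vanish. Otherwise $-\psi p^{-1/2}=|\psi|\alpha_p$. The quotient $B_{S,p}(t)/(1-\alpha_p^{-1}t)$ is $1$ for $p|b$ and $1+p\alpha_pt$ for $p|d$. So \eqref{eq:gen} becomes
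\[1+2^{|\psi|}\sum_{j\geq1}\alpha_p^jt^j\quad(p|b),\qquad
1+2^{|\psi|}(p+1)\sum_{j\geq1}\alpha_p^jt^j\quad(p|d).\]
Hence, for all $j\geq0$,
\begin{align*}
2^{-|\psi|}(1+\eta_p\omega_p(m))\,l_{p,S,m}(\alpha_p)&=\alpha_p^j&&(p|b),\\
2^{-|\psi|}\,l_{p,S,p^2m}(\alpha_p)&=(p+1)\alpha_p\cdot\alpha_p^j&&(p|d).
\end{align*}
All factors therefore agree up to nonzero constants independent of $m$.
\end{proof}

We now prove the theorem. If $r=a-S[\alpha]/2$, then $N=\Delta_{a,\alpha}$ equals $Md_S^2r$. Apply Proposition \ref{prop:crit} to $c[r]=c_\Phi(N)$ and $\beta_p=\alpha_p+\alpha_p^{-1}$. The two lemmas give (a). Up to a factor independent of $j$, we have $x_j(r)=l_{p,S,p^{2j}N}(\alpha_p)$, so \eqref{eq:gen} gives (b).

In the situation of (c), $\ord_pN=1$ if $p$ is odd, and $(-1)^kN/4\equiv2,3\bmod4$ if $p=2$. Thus $p\nmid\ff_N$ and $\psi=0$. The series \eqref{eq:gen} then begins
\[1+\beta_pt+(\beta_p^2-1-p)t^2,\]
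which gives (c).

Hence $\Phi\in\cJ$ and $\Phi|\bfT(p)=\beta_p\Phi$. The forms $\Phi$ are a basis of $\cJ$, by Proposition \ref{prop:iso} and the two lemmas. Distinct primitive forms have different eigenvalues at infinitely many primes. So Lemma \ref{lem:basis} shows that $\Phi$ is a Hecke eigenform and that the correspondence is bijective.

It remains to find $L(\Phi,s)$. Let $r$ be reduced. We claim that, with $R_p$ as in Proposition \ref{prop:Su},
\begin{equation}\label{eq:L}
\sum_{j\geq0}l_{p,S,p^{2j}N}(\alpha_p)t^j=\frac{l_{p,S,N}(\alpha_p)R_p(t)}{1-\beta_pt+t^2}.
\end{equation}
Lemma \ref{lem:disc} (1), applied to $S'$, gives $\fd_N=\fd_{S'}$ and $\ff_N=d_{S'}$; also $\xi_p(S')=\psi$. If $p\nmid\ff_N$, then $B_{S',p}=1$, and $\psi=0$ for $p|d_S$ because $d_S|N$. In this case \eqref{eq:L} is \eqref{eq:gen}.

If $p|\ff_N$, then $\ord_p\ff_N=1$ and $\psi=\pm1$. Since $r/p^2\notin\cR$, Lemma \ref{lem:disc} (2) shows that either $p|d_S$, or $p|b_S$ and $\psi=-\eta_p$. In both cases
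\[R_p(t)=B_{S,p}(t)/(1-\psi p^{1/2}t)=1+\delta(p|d_S)\psi p^{1/2}t.\]
The series \eqref{eq:gen} without its constant term is thus
\[R_p(t)\Bigl(\frac{(1-\psi p^{1/2}t)(1-\psi p^{-1/2}t)}{1-\beta_pt+t^2}-1\Bigr).\]
This is a constant times $tR_p(t)/(1-\beta_pt+t^2)$, which proves \eqref{eq:L}.

The product of \eqref{eq:L} over all $p$ gives
\[\sum_{m\geq1}c[m^2r]m^{1-\ell-s}=c[r]\prod_p\frac{R_p(p^{-s})}{1-\beta_pp^{-s}+p^{-2s}}.\]
As $\Phi\neq0$, it follows that $c[r]\neq0$ for some reduced $r$. Comparison with Proposition \ref{prop:Su} gives the stated $L$-function. \qed

\section{\bf Proof of Theorem \ref{thm:even}}\label{sec:7}

Let $n$ be even. For a primitive form $f$ of level $Md$ and for $e\,|\,d_S/d$, put $f_e=f|\prod_{p|e}\cQ(p)$. Since
\[f|\cQ(p)=c_f(p)f(\tau)-\xi_p(p+1)p^{k-1}f(p\tau)\qquad(p\,|\,d_S/d),\]
and $\chi$ has conductor $M$, the $f_e$ are a basis of $S_k(\Gamma_0(Md_S),\chi)$. We have $|\alpha_p|=1$ for $p|M$ and $\alpha_p^2=\xi_p/p$ for $p|d$ \cite[Theorem 4.6.17]{Mi}.

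The $m$-th coefficient of $f|\cQ(p)$ is $c_f(pm)-\xi_pp^kc_f(m/p)$. So that of $f_e$ is $(em)^{(k-1)/2}\prod_py_p$, where, with $j=\ord_p(em)$,
\[y_p=\alpha_p^j,\quad(\xi_p\alpha_p)^j,\quad l_{p,S,em}(\alpha_p),\quad l_{j,\xi_p}(\alpha_p)\]
for $p|M$, $p|d$, $p|e$, $p\nmid Mde$ respectively. Replacing $f$ by $f_\Sigma$ inverts $\alpha_p$ for $p\in\Sigma$ and multiplies the result by $\chi_\Sigma(em)$. For $\epsilon\in\{\pm1\}^{\fS_1}$ put
\[f_e^\epsilon=\sum_{\Sigma\subset\fS_1}\epsilon_\Sigma\,\chi_\Sigma((-1)^ke)\,(f_\Sigma)_e,\qquad\epsilon_\Sigma=\prod_{p\in\Sigma}\epsilon_p.\]
Its coefficients are given by the same product, but with
\begin{equation}\label{eq:y}
y_p=\alpha_p^j+\epsilon_p\chi_p((-1)^km)\alpha_p^{-j}\qquad(p|M).
\end{equation}
Thus $f_e^\epsilon$ has sign $\epsilon$, and $f_e$ is the mean of the $f_e^\epsilon$. By Corollary \ref{cor:sign}, the $f_e^\eta$ span $\cS(d_S)$.

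Those with $de\neq d_S$ lie in $\cS(de)$. The others, $f^*=f^\eta_{d_S/d}$, are orthogonal to the forms of level $Md_S/p$ for each $p|d_S$. This follows from Lemma \ref{lem:orth} if $p\nmid d$, and from the theory of newforms if $p|d$. So the $f^*$ span $\cS^*$. The coefficient of $(f_\Sigma)_{d_S/d}$ in $f^*$ is a character of the group of subsets $\Sigma$ under symmetric difference. Hence $\pm f^*$ depends only on the orbit of $f$, and $f^*=0$ exactly when $f$ is exceptional. One $f^*$ from each remaining orbit gives a basis of $\cS^*$.

Apply Proposition \ref{prop:crit} to $c[r]=c_\Phi(N)$, where $N=Md_Sr$, and $\beta_p=\alpha_p^2+\alpha_p^{-2}$. For $p|d$ and $p|N$, the relation $\alpha_p^{-1}=p\xi_p\alpha_p$ gives
\[l_{p,S,N}(\alpha_p)=(p+1)(\xi_p\alpha_p)^{\ord_pN}.\]
With \eqref{eq:y}, this shows that $\sum_m\bfa(m)c_\Phi(d_Sm)q^m$ is a nonzero multiple of $f^*$, which is (a). Condition (b) is clear from the definition of $l_{p,S,N}$. In (c) we have $p\nmid N$, and $x_0,x_1,x_2$ are proportional to
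\[1,\qquad\beta_p+\xi_p(1-p),\qquad\beta_p(\beta_p+\xi_p(1-p))-1-p.\]
So the forms $\Phi$, one for each orbit, are a basis of $\cJ$, and $\Phi|\bfT(p)=\beta_p\Phi$.

Suppose that $f$ and $f'$ have the same $\beta_p$ for almost all $p$. Two cuspidal representations of $\mathrm{GL}_2$ whose adjoint Satake parameters agree almost everywhere are twists of each other \cite[Theorem 4.1.2]{Ra}. Let $\theta$ be the twisting character; the central characters give $\theta^2=1$. At every $p$, both local components are subquotients of principal series whose two characters restrict to $1$ and $\chi_p$ on $\ZZ_p^\times$. So $\theta$ restricts to $1$ or $\chi_p$ on each $\ZZ_p^\times$, and $f'=f_\Sigma$ for some $\Sigma$. Lemma \ref{lem:basis} now gives the Hecke property and the bijection.

Finally, let $r$ be reduced and $j=\ord_pN$. From $\det S'=2d_SN$ we get $s_p(S')=\ord_p(d_SN)$. Over $\QQ_p$ we have $S'/2\simeq S/2\oplus\La r\Ra$, so $\eta_p(S')$ can be read from the list in the proof of Lemma \ref{lem:disc}. It is $\xi_p^j$ for $p\in\fS_0$ and $-\xi_p^{j+1}$ for $p\in\fS_2$. For $p\in\fS_1$ it is
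\[\eta'=\chi_p(-ur)=\eta_p\chi_p((-1)^kd_SN),\]
which must be $1$ if $j=0$ and $-1$ if $j=2$. Therefore
\[\frac{R_p(t)}{1-\xi_pt}=\begin{cases}(1+\xi_pt)^{1-j}&(p\in\fS_0,\ j=0,1),\\
1-t^2,\quad1-\eta't,\quad1&(p\in\fS_1,\ j=0,1,2),\\
(1-\xi_ppt)(1+\xi_pt)^{1-j}&(p\in\fS_2,\ j=0,1).\end{cases}\]
Summing geometric series in the definition of $l_{p,S,N}$ gives \eqref{eq:L} with these polynomials in place of $R_p(t)$. As at the end of \S\ref{sec:6}, we conclude that
\[L(\Phi,s)=\prod_p(1-\xi_pp^{-s})^{-1}(1-\beta_pp^{-s}+p^{-2s})^{-1}.\]
This completes the proof. \qed

\end{document}
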